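\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\begin{document}

\title{A unique critical load and a first-order collapse for node-breaking avalanches in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fiber-bundle model with load transfer to intact neighbors is analyzed on the Barab\'asi-Albert network, where simulations have long indicated an abrupt breakdown. We prove that there is exactly one critical load, independent of the size of the network, for every Weibull index and every fixed, sufficiently large number $m$ of links per new node. Below it the completed avalanche leaves a giant component whose relative size exceeds a positive constant. Above it no giant component remains. A single scalar equation gives the critical load and the height of the jump, up to errors $O(m^{-1/4})$ and $O(m^{-1/8})$. Even as $m\to\infty$, the network is strictly weaker than a bundle with equal load sharing.
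\end{abstract}
\maketitle

The robustness of complex networks has been studied intensively for a quarter of a century. Much of this work concerns scale-free networks \cite{ba}, whose connectivities follow a power law and whose giant component withstands the random removal of most nodes \cite{ajb}. When the nodes carry a load, however, one failure can cause others. Moreno, G\'omez and Pacheco \cite{mgp} modeled this by placing a fiber bundle on the Barab\'asi-Albert (BA) network. In their simulations the giant component disappeared abruptly, at a load that did not seem to depend on the size of the system.

In this Letter we prove that the transition exists, that it occurs at a single load and that it is discontinuous, and we locate it. The results concern the completed avalanche on the sparse BA network itself, with its mean connectivity held fixed.

Later simulations of related local rules found mean-field critical behavior on random networks \cite{kkj,batool}. The most complete theory we know of is that of Burkholz and Schweitzer \cite{bs}. They derived a recursion for the successive rounds of the avalanche on infinite configuration-model networks and iterated it numerically. Two obstacles separate such a recursion from a theorem on the transition. First, the dynamics is not monotone: a node that fails earlier may spread its load more widely and do less harm. Stable and unstable ranges of load could therefore alternate. Second, the recursion describes a fixed number of rounds, whereas a finite network could collapse after a time that diverges with its size.

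We use the sequential version of the BA network \cite{bbcs}. Nodes 1 and 2 are joined by $m$ links. Each node $3,\dots,N$ then adds $m$ links, one at a time, each to an older node chosen with probability proportional to its current degree. Multiple links are counted with multiplicity, and $k_v$ is the final degree of node $v$.

Every node initially bears the load $\sigma$ and has an independent Weibull threshold of index $\rho>0$. We measure both in units of $\sigma$, so the initial loads are 1 and the thresholds satisfy $\PP(\theta\ge L)=e^{-(\sigma L)^\rho}$. In round $t=0,1,\dots$ all overloaded nodes fail together. Each divides its load equally among its links to the set $I_t$ of nodes intact after that round. If it has no such link, its load is lost. This is the rule of Ref.~\cite{mgp}, with the conventions of Refs.~\cite{bs,kim}. When the avalanche has ended, let $n_N$ be the fraction of nodes that are intact and $G_N$ the fraction that lie in the largest intact component.

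Put $g(u)=ue^{-u^\rho}$. We will see that
\begin{equation}
\int_\ell^\infty\frac{g'(u)}{[u-g(\ell)]^2}\,du=0
\label{ell}
\end{equation}
has exactly one solution $\ell>0$. Define
\[
\sigma_*=g(\ell),\qquad
n_*=2\int_0^1x\exp\Big[-\Big(\sigma_*+\frac{\ell-\sigma_*}{x}\Big)^\rho\Big]dx>0 .
\]

\stat{Theorem} {\em For every $\rho>0$ there are constants $m_0$ and $C$ such that each $m\ge m_0$ has a critical load $\sigma_c=\sigma_c(m,\rho)$ with the following properties as $N\to\infty$.

(i) If $0<\sigma<\sigma_c$, then $n_N$ converges in probability to a constant $n(\sigma)\ge n_*-Cm^{-1/8}$, and $G_N\ge n(\sigma)-Cm^{-1/2}$ with probability tending to one.

(ii) If $\sigma>\sigma_c$, then $G_N\to0$ in probability.

(iii) $|\sigma_c-\sigma_*|\le Cm^{-1/4}$, and $|n(\sigma)-n_*|\le Cm^{-1/8}$ for $\sigma_c-m^{-1/4}<\sigma<\sigma_c$. Moreover, $\sigma_*$ is strictly smaller than the equal-load-sharing strength $(e\rho)^{-1/\rho}$} \cite{daniels}.

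\medskip
The proof compares the avalanche on an infinite tree with a scalar map, and then returns to the finite network. Throughout, $m$ is sufficiently large. Until Lemma 6, the positive constants $C,c$ and those in $O(\cdot)$ do not depend on $m$, the round, the position or the load within the range considered, unless we say otherwise.

We start with the scalar map. For $0<x\le1$ let $Q_x(u)=e^{-(\sigma u/x)^\rho}$, and set
\[
S(z)=\int_0^1Q_x(x+z)\,dx,\qquad J(z)=\int_0^1xQ_x(x+z)\,dx,\qquad \Lambda=2(J+zS),
\]
\begin{equation}
\Phi(z)=\frac{1/2-J(z)}{S(z)}=z+\frac{1-\Lambda(z)}{2S(z)} .
\label{phi}
\end{equation}
Here $\Lambda(z)$ is the load per node that the survivors would hold if each node of degree $m/x$ bore the load $1+z/x$. The first expression shows that $\Phi$ increases strictly with $z$ and that $\partial_\sigma\Phi>0$.

\stat{Lemma 1} {\em For each $\sigma$, $\Lambda$ has at most one stationary point in $z>0$, and it is a nondegenerate maximum. Equation (\ref{ell}) has a unique solution. At $\sigma=\sigma_*$ the maximum of $\Lambda$ equals 1 and is attained at $z_*=\ell/\sigma_*-1$. Finally, $\sigma_*<\max g=(e\rho)^{-1/\rho}$.}

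\pf With $y=\sigma z$ we have $\sigma\Lambda=f(y)$, where
\[
f(y)=2\int_0^1x\,g(\sigma+y/x)\,dx=2y^2\int_y^\infty g(\sigma+u)u^{-3}du .
\]
Hence $yf'=2[f-g(\sigma+y)]$. At a stationary point, $g(\sigma+y)$ equals $f(y)$, which is an average of $g$ over larger arguments. Since $g$ is unimodal, $g'(\sigma+y)>0$, and so $yf''=-2g'(\sigma+y)<0$. This proves the first claim.

Now $\Lambda(0)<1$ and $\Lambda(\infty)=0$. The maximum of $\Lambda$ is continuous and strictly decreasing in $\sigma$. It exceeds 1 for small $\sigma$ and is at most $\max g/\sigma$, so it equals 1 for exactly one $\sigma$. The conditions $f=\sigma$, $f'=0$ are equivalent to $g(\sigma+y)=\sigma$, $f'=0$. Since $f'=2y\int_{\sigma+y}^\infty g'(u)(u-\sigma)^{-2}du$, they amount to (\ref{ell}) with $\ell=\sigma+y$. The last claim follows from $g'(\ell)>0$. \fin

Let us now describe the tree. Give node $v$ the position $x_v=(v/N)^{1/2}$. For every fixed radius, the empirical law of the neighborhoods of the nodes, marked with their positions, converges in probability to the law of the neighborhood of the root in the following P\'olya point tree \cite{bbcs,ghhr}. The position of the root has density $2x$ on $(0,1)$. A vertex at $x$ with parameters $(i,j)$ has $i$ older children, independent and uniform on $(0,x)$. Its younger children form a Poisson process of rate $\Gamma/x$ on $(x,1)$, where $\Gamma$ is a Gamma variable of shape $j$ and unit scale. The parameters are $(m,m)$ for the root, $(m,m+1)$ for an older child (class $-$) and $(m-1,m)$ for a younger child (class $+$).

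The mean number of children in $dy$ is $\lambda\,dy/x$, with $\lambda=i$ for $y<x$ and $\lambda=j$ for $y>x$. When such a child is singled out, the others are those of a vertex with parameters $(i-1,j)$ or $(i,j+1)$, respectively. We write $\E'$ for the expectation over them. Our estimates for a vertex hold for all $(i,j)$ at bounded distance from $(m,m)$.

As in Ref.~\cite{bs}, we run the avalanche below each vertex with its parent made unbreakable. Let $\tau\le\infty$ be the round in which the vertex fails, and $H/m$ the share it sends to the parent. Given their positions, the children of a vertex have independent outcomes $(\tau,H)$. For a vertex at $x$ put
\[
U_t=x+\frac xm\sum_{{\rm children}:\ \tau<t}H,\qquad
d_t=\frac xm\big(1+\#\{{\rm children}:\tau>t\}\big).
\]
The vertex fails in the first round with $U_t/x>\theta$, and then $H=U_t/d_t$. The law $\mu_t^{x,\eps}$ of $H$ on the event $\tau=t$, for class $\eps=\pm$, is therefore given by
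\begin{equation}
\mu_t^{x,\eps}(\chi)=\E\big[(Q_x(U_{t-1})-Q_x(U_t))\,\chi(U_t/d_t)\big],\qquad U_{-1}=0 .
\label{mu}
\end{equation}

Let $q_x(u,v)=-\int_0^1Q_x'(u+s(v-u))\,ds$, so that $Q_x(u)-Q_x(v)=(v-u)q_x(u,v)$. Singling out a child that fails in round $t$ gives $\mu_{t+1}=A_t\mu_t$, where
\begin{equation}
(A_t\xi)^{x,\eps}(\chi)=\int_0^1\!dy\,\frac\lambda m\int\xi^{y,\,{\rm sgn}(y-x)}(dH)\,H\,
\E'\,\Psi_{xH/m}(U_t,U_{t+1},d_{t+1}),
\label{A}
\end{equation}
\[
\Psi_h(u,v,d)=q_x(u,v+h)\,\chi\big((v+h)/d\big).
\]
The same formula defines $A_\infty$. For $u\le v$ and each fixed $r$,
\begin{equation}
|Q_x^{(r)}(u)|\le Cu^{-r},\qquad |\partial^rq_x|\le Cu^{-1-r},\qquad |\partial_v^rq_x|\le Cv^{-1}u^{-r},
\label{q}
\end{equation}
where $\partial^r$ is any derivative of order $r$ in $(u,v)$. The last bound follows from the first two by differentiating $(v-u)q_x=Q_x(u)-Q_x(v)$. The same bounds hold after applying $\sigma\partial_\sigma$.

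Call $\int_0^x\PP^{y,-}(\cdot)\,dy+\int_x^1\PP^{y,+}(\cdot)\,dy$ the {\em mass} of a set of outcomes seen from $x$. For fixed $p$ and $b\le m$,
\begin{equation}
\begin{aligned}
\E\,d_t^{-p}&\le C\beta^{-p} &&\text{if $\{\tau>t\}$ has mass at least $\beta$},\\
\E\,U_{t+1}^{-p}&\le C(b\beta)^{-p} &&\text{if $\{\tau\le t,\ H\ge b\}$ has mass at least $\beta$}.
\end{aligned}
\label{neg}
\end{equation}
Indeed, on one side of $x$ the number $\nu$ of such children is either binomial with mean at least $i\beta/2x$, or conditionally Poisson with mean at least $\Gamma\beta/2x$. Both laws satisfy $\E(1+\nu)^{-p}\le p!/({\rm mean})^p$. Also $\E d_0\le2$, so that
\begin{equation}
\PP^{y,\pm}(\tau=0,\ H\ge1/8)\ge(1-e^{-\sigma^\rho})/2\qquad(y\ge1/2).
\label{seed}
\end{equation}

For a signed measure on $H$, let $|\cdot|$ be the norm dual to $\max_{r\le2}\sup_H|\chi^{(r)}(H)|/(1+H)^2$. Put $\eta=m^{-1/4}$ and $\varphi(H)=H+H^2$. For a family $\xi=(\xi^{x,\eps})$ define
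\[
\|\xi\|=\int_0^1\big(|\xi^{x,+}|+\eta^{-1}|\xi^{x,+}-\xi^{x,-}|\big)dx,\qquad
\langle\xi\rangle=\sum_\eps\int_0^1\xi^{x,\eps}(\varphi)\,dx .
\]
We call $\sigma$ {\em stable} if $\sum_t\langle\mu_t\rangle<\infty$ and $\langle A_\infty^r\xi\rangle\le Ce^{-cr}\|\xi\|$ for all $r$ and all positive $\xi$. In this definition $C,c$ may depend on $m$ and $\sigma$. Let $n(\sigma)$ be the probability that the root never fails. We deal first with very small and very large loads.

\stat{Lemma 2} {\em There is $\sigma_0\in(0,\sigma_*)$, independent of $m$, such that every $\sigma\le\sigma_0$ is stable and has $n(\sigma)\ge n_*$.}

\pf Suppose $\sum_{s\le t}\langle\mu_s\rangle\le1$. Then $\E U_{t+1}^2\le C$. By Markov's inequality, vertices at $y\ge1/2$ survive round $t+1$ with probability at least $c$, so (\ref{neg}) bounds $\E d_{t+1}^{-8}$. We have $vq_x(u,v)\le C\min\{1,(\sigma v/x)^\alpha\}$ with $\alpha=\min(\rho,1/2)$. Use the second bound for $H\le m$ and the first for $H>m$. H\"older's inequality in (\ref{A}) shows that an input $H$ contributes at most $C(\sigma^\alpha H+H^2/m)$ to $\langle A_t\xi\rangle$. Thus $\langle A_t\xi\rangle\le\langle\xi\rangle/2$ for positive $\xi$ and small $\sigma$. Since $\langle\mu_0\rangle\le C\sigma^\rho$, the supposition holds for all $t$, including $t=\infty$. Finally, $1-n(\sigma)\le C\sigma^\alpha$. \fin

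Let $\omega_t=m^{-1/2}+\int_0^1\PP^{x,+}(\tau>t)\,dx$.

\stat{Lemma 3} {\em There is $\omega_*>0$ with the following property. If $\sigma\ge\sigma_0$ and, for some $t$,
\begin{equation}
\omega_t\le\omega_*\quad\text{and}\quad \E\,U_{t+1}^{-100}\le\omega_t^{50}\ \text{ for every vertex},
\label{run}
\end{equation}
then $G_N\to0$ in probability. There is $\sigma_1>\sigma_*$, independent of $m$, such that (\ref{run}) holds for all $\sigma\ge\sigma_1$.}

\pf The survival probabilities of the two classes differ by $O(m^{-1/2})$. Indeed, their Gamma laws are within $m^{-1/2}$ in total variation. Deleting one of $m$ exchangeable older children lowers $U_t$ by a fraction $f$ with $\E f\le1/m$, and $Q_x((1-f)u)-Q_x(u)\le Cf$. Consequently $\{\tau>t\}$ has mass $\omega_t+O(m^{-1/2})$ seen from every $x$, and $\E d_t\le C\omega_t$.

Since $Q_x(u)\le C(x/u)^{100}$, condition (\ref{run}) implies that a vertex survives round $t+1$ with probability at most $Cx\omega_t^{50}$. Suppose $\omega_t>m^{-1/20}$. For small $\omega_*$ we then get $\omega_{t+1}\le2\omega_t^{10}$. The children with $U_{t+1}<1$ have mass at most $\omega_t^{50}$. Those with $d_{t+1}>\omega_{t+1}^{4/5}$ have mass at most $C\omega_{t+1}^{1/5}\le C\omega_t^2$. Hence $\{\tau=t+1,\ H\ge\omega_{t+1}^{-4/5}\}$ has mass at least $\omega_t/2$, and (\ref{neg}) yields
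\[
\E U_{t+2}^{-100}\le C(\omega_{t+1}^{4/5}/\omega_t)^{100}\le C\omega_{t+1}^{70}\le\omega_{t+1}^{50}.
\]
So (\ref{run}) propagates until $\omega_t\le m^{-1/20}$, when the probability of surviving round $t+1$ is at most $Cxm^{-5/2}$.

On a path that is intact after this round, each vertex withstands the load sent by its children off the path. Given the positions, these events are independent. The expected number of such paths of length $r$ from the root is thus at most $(Cm^{-3/2})^r$. The intact component of the root is therefore finite almost surely after a fixed number of rounds, and local convergence gives $G_N\to0$.

For large $\sigma$, $\omega_0$ is small and $\{\tau=0,\ H\ge c/\omega_0\}$ has mass at least $c$. Then (\ref{neg}) gives (\ref{run}) with $t=0$. \fin

We turn to $\sigma\in[\sigma_0,\sigma_1]$. Put
\[
a(\xi)=\int_0^1\xi^{x,+}(H)\,dx,\qquad a_t=a(\mu_t),\qquad z_t=\sum_{s<t}a_s .
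\]
The number $a_t$ measures the load in motion in round $t$. Let $w_t$ be the family
\[
w_t^{x,\pm}(\chi)=q_x(x+z_t,x+z_{t+1})\,\chi\big((x+z_{t+1})/S(z_{t+1})\big).
\]
A dot will denote a difference quotient between $\sigma$ and a second load that tends to $\sigma$, at fixed $m$ and $t$. The estimates below show inductively that these quotients stay bounded, and we drop terms that vanish in this limit. Let $B_t=1+\sum_{s\le t}\|\dot\mu_s\|$.

\stat{Lemma 4} {\em The numbers $z_1,z_2$ and their dots differ by $O(\eta)$ from $\Phi(0),\Phi(\Phi(0))$ and their $\sigma$-derivatives, and $B_1\le C$. Fix $K$. If $t\ge1$ and $z_{t+1}\le K$, then $\|\mu_s\|\le Ca_s$ for $s\le t+1$, and}
\begin{align}
\|A_t\xi-a(\xi)w_t\|&\le C\eta\|\xi\|, \label{rank}\\
\|\dot\mu_{t+1}-A_t\dot\mu_t-a_t\dot w_t\|&\le C\eta\,a_tB_t . \label{drank}
\end{align}

\pf We use induction, with the hypothesis
\begin{equation}
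\|\mu_s\|+\sup_{x,\eps}\mu_s^{x,\eps}\big((1+H)^8\big)\le C_0a_s\qquad(s\le t).
\label{ind}
\end{equation}
Constants that multiply negative powers of $m$ may depend on $C_0$.

Let $X=(U_r,U_{t+1},d_{t+1})$ with $1\le r\le t+1$, and let $\bar X=(x+z_r^x,\,x+z_{t+1}^x,\,s^x)$. Here $z_r^x$ is the integral of $H$ over $\{\tau<r\}$ with respect to the mass seen from $x$, and $s^x$ is the mass of $\{\tau>t+1\}$. The point $\bar X$ does not depend on $(i,j)$. By the choice of norm,
\begin{equation}
z_r^x=z_r+O(\eta),\qquad \dot z_r^x=\dot z_r+O(\eta B_t).
\label{zx}
\end{equation}
The number of younger children, multiplied by $x/m$, is $1-x+O(m^{-1/2})$ in $L^8$. Condition on this number and apply the Marcinkiewicz-Zygmund inequality, using (\ref{ind}). This gives $X-\bar X=O(m^{-1/2})$ in $L^8$, and in particular $\E U_{t+1}^8\le(K+2)^8$. Vertices at $y\ge1/2$ therefore survive round $t+1$ with probability at least $c$. By (\ref{neg}) and (\ref{seed}), any fixed negative moment of $U_r$ or $d_{t+1}$ is bounded independently of $C_0$.

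Call $\Psi(u,v,d)$ {\em tame} if $\Psi$, $\partial_\sigma\Psi$ and their derivatives up to order two in $(u,v,d)$ are bounded, for $u\le v$, by $C(1+v)^4$ times a fixed power of $1+1/u+1/d$. For terms with no derivative in $d$ we require $(1+v)^2$ in place of $(1+v)^4$. We claim that for tame $\Psi$
\begin{equation}
\E\Psi(X)=\Psi(\bar X)+O(m^{-1/2}),\qquad
[\E\Psi(X)]^{\textstyle\cdot}=[\Psi(\bar X)]^{\textstyle\cdot}+O(m^{-1/2}B_t).
\label{lln}
\end{equation}
The first relation follows from the mean value theorem and H\"older's inequality. Applied to $\partial_\sigma\Psi$, it also accounts for the explicit dependence on $\sigma$.

For the remaining dependence, change the laws of the children one at a time. Each change is a signed measure of total weight zero, so we may subtract the value of $\Psi$ at the point $X'$ obtained without that child. A child with $\tau\le t$ shifts $X'$ by $(xH/m)e$, where $e=(1,1,0)$ or $(0,1,0)$. As a function of $H$,
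\[
(m/x)\big[\Psi(X'+(xH/m)e)-\Psi(X')\big]-H\,\partial_e\Psi(X')
\]
has test-function norm $O(1/m)$ in expectation. To see this, use Taylor's formula for $xH\le m$, and bound the terms separately for $xH>m$. A child with $\tau>t+1$ shifts only $d$, by $x/m$, and Taylor's formula applies again. A child with $\tau=t+1$ has no effect. The children have intensity $(m/x)(1+O(1/m))\,dy$, and $\E\nabla\Psi(X')=\nabla\Psi(\bar X)+O(m^{-1/2})$.

Summing over the children proves (\ref{lln}), with $B_t$ increased by $\sum_\eps\int|[\PP^{y,\eps}(\tau>t+1)]^{\textstyle\cdot}|\,dy$ when $\Psi$ depends on $d$. The case $\Psi=Q_x(v)$, which does not depend on $d$, shows that this addition is $O(B_t)$. With (\ref{zx}), it also gives
\begin{equation}
s^x=S(z_{t+1})+O(\eta),\qquad \dot s^x=[S(z_{t+1})]^{\textstyle\cdot}+O(\eta B_t).
\label{sx}
\end{equation}

For functions of $d_0$ alone the same argument needs no hypothesis, so (\ref{mu}) gives the assertions on $\mu_0$. Those on $\mu_1$ follow from (\ref{mu}) and (\ref{lln}) with $t=0$. Both $a_0$ and $a_1$ are bounded below, which starts the induction.

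Now let $t\ge1$, take $r=t$, and let $\chi$ have norm one. By (\ref{q}), $\Psi_h(X)$ and its first two $h$-derivatives are $O(1+h)$ in expectation. Hence the function $H\,\E'[\Psi_{xH/m}(X)-\Psi_0(X)]$ has test-function norm $O(1/m)$. Equations (\ref{A}) and (\ref{lln}) then give
\[
(A_t\xi)^{x,\eps}(\chi)=\Psi_0(\bar X)\int_0^1\xi^{y,\,{\rm sgn}(y-x)}(H)\,dy+O(m^{-1/2}\|\xi\|).
\]
The error contributes $O(\eta\|\xi\|)$ to the norm $\|\cdot\|$. The main term is the same for both classes. By (\ref{zx}) and (\ref{sx}) it equals $a(\xi)w_t^{x,\pm}(\chi)+O(\eta\|\xi\|)$. This proves (\ref{rank}).

For (\ref{drank}) we estimate $\dot A_t\mu_t$ in the same way, with the second relation in (\ref{lln}). The function $\Psi_h$ is tame with constant $C(1+h)^4$, and $[\Psi_h(\bar X)-\Psi_0(\bar X)]^{\textstyle\cdot}=O(h(1+h)^4B_t)$. By (\ref{ind}), these errors integrate against $H\mu_t(dH)$ to $O(m^{-1/2}a_tB_t)$. Equations (\ref{zx}) and (\ref{sx}) turn the main term into $a_t\dot w_t+O(\eta a_tB_t)$.

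Finally, (\ref{rank}) gives $a_{t+1}\ge ca_t$ and $\|\mu_{t+1}\|\le Ca_t$. Insert $q_x(u,v)(1+v/d)^8\le C(u^{-1}+v^7d^{-8})$ in (\ref{A}). An input $H$ then contributes at most $C(H+H^8/m^7)$, so $\mu_{t+1}^{x,\eps}((1+H)^8)\le Ca_t$. For large $m$ these constants do not depend on $C_0$, which closes the induction. \fin

Write $a(w_t)=R(z_t,z_{t+1})=R_t$, where
\[
R(z,z')=\frac1{S(z')}\int_0^1(x+z')\,q_x(x+z,x+z')\,dx,\qquad R(z,z)=1-\frac{\Lambda'(z)}{2S(z)} .
\]
Lemma 4 gives $a_{t+1}=a_t[R_t+O(\eta)]$. From round $t$ to round $t+1$, the quantity $z_{t+1}S(z_t)+J(z_t)$ changes by exactly $S(z_{t+1})(a_{t+1}-R_ta_t)=O(\eta a_t)$. It starts at $1/2+O(\eta)$, and the $a_t$ involved sum to at most $K$. Therefore
\begin{equation}
z_{t+1}=\Phi(z_t)+O(\eta)\qquad\text{whenever } z_t\le K .
\label{map}
\end{equation}

We now fix a large $K>z_*+1$ and check that the network collapses if $z_t\le K<z_{t+1}$ for some $t$. By (\ref{map}), $z_{t+1}\le\Phi(K)+1$, so Lemma 4 and its proof apply with a larger constant in place of $K$. They give $\omega_t=S(z_t)+O(\eta)$ and $\E U_{t+1}^{-100}\le z_{t+1}^{-100}+O(\eta)$. The product $z_{t+1}S(z_t)=1/2-J(z_t)+O(\eta)$ lies between $(1-e^{-\sigma_0^\rho})/4$ and 1. Thus $S(K)/2\le\omega_t\le2/K$ and $z_{t+1}\ge c/\omega_t$, with $c$ independent of $K$. Taking first $K$ and then $m$ large gives (\ref{run}).

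Let $\mathcal B$ be the set of $\sigma\in[\sigma_0,\sigma_1]$ for which $z_t\le K$ for all $t$, and let $\sigma_c=\sup\mathcal B$. The next lemma excludes an alternation of phases.

\stat{Lemma 5} {\em $\sigma_c=\sigma_*+O(\eta)$. Every $\sigma\in[\sigma_0,\sigma_c)$ is stable and has $z_\infty\le z_*+O(\eta^{1/2})$. If also $\sigma=\sigma_*+O(\eta)$, then $z_\infty=z_*+O(\eta^{1/2})$.}

\pf At $\sigma_*$, Lemma 1 gives $\Phi(z_*)=z_*$ and $\Phi(z)-z\ge c(z-z_*)^2$ on $[0,K]$. Combine this with (\ref{map}) and $\partial_\sigma\Phi\ge c$. For $\sigma\le\sigma_*-C\eta$, monotonicity of $\Phi$ keeps all $z_t$ below $z_*$. For $\sigma\ge\sigma_*+C\eta$ the increments are bounded below until $z_t$ exceeds $K$. For $\sigma\in\mathcal B$ with $\sigma=\sigma_*+O(\eta)$, the relation $\Phi(z_\infty)-z_\infty=O(\eta)$ gives $z_\infty=z_*+O(\eta^{1/2})$. It remains to show that all loads below $\sigma_c$ belong to $\mathcal B$ and are stable.

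Write $\dot\mu_t=\kappa_t\mu_t+a_t\zeta_t$ with $\kappa_t=\dot a_t/a_t$, so that $a(\zeta_t)=0$. While Lemma 4 applies,
\[
\dot\mu_{t+1}=\kappa_t\mu_{t+1}+a_t\big[\dot w_t+O(\eta\|\zeta_t\|+\eta B_t)\big].
\]
Since $\|\dot w_t\|\le CB_t$, we get $\|\zeta_{t+1}\|\le CB_t+C\eta\|\zeta_t\|$, and hence $\|\zeta_{t+1}\|\le CB_t$. Then $B_{t+1}\le(1+Ca_{t+1})B_t+C|\dot a_{t+1}|$, so $B_t\le C(1+\sum_{s\le t}|\dot a_s|)$. Applying $a$ to the display gives
\begin{equation}
\kappa_{t+1}-\kappa_t=\frac{a_t}{a_{t+1}}\Big[\dot R_t+O\Big(\eta+\eta\sum_{s\le t}|\dot a_s|\Big)\Big].
\label{kappa}
\end{equation}
By induction, for fixed $t$ and $m\to\infty$, $z_t$ and $\dot z_t$ converge to the iterate $\Phi^t(0)$ and its $\sigma$-derivative, uniformly for $\sigma$ near $\sigma_*$.

At the critical point, $\partial_zR+\partial_{z'}R=-\Lambda''/2S>0$. Also $\partial_{z'}R>\partial_zR$ there, because $q_x$ is symmetric and $(x+z')/S(z')$ increases. Choose $r\in(0,1)$ such that $\partial_zR+\partial_{z'}R\ge c$ and $\partial_{z'}R\ge c$ when $\sigma,z,z'$ are within $r$ of their critical values. In that region
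\begin{equation}
\dot R_t\ge c\,\dot z_{t+1}-C\qquad\text{if }\dot z_t\ge0\text{ and }\dot a_t\ge0 .
\label{Rdot}
\end{equation}

At $\sigma_*$ the iterates $\Phi^t(0)$ increase to $z_*$. Their $\sigma$-derivatives tend to infinity, since $\partial_z\Phi\to1$ along them and $\partial_\sigma\Phi\ge c$. Given any $\Omega$, we can therefore fix $T$ and $r'\le r$, independent of $m$, such that for $|\sigma-\sigma_*|\le r'$
\[
|z_T-z_*|<r,\qquad \dot z_T>\Omega,\qquad \dot a_T>0 .
\]
Let $t\ge T$, and suppose that $z_{t+1}<z_*+r$ and that $\dot a_s\ge0$ for $T\le s\le t$. The sum in (\ref{kappa}) is then at most $\dot z_{t+1}$ plus a constant depending on $T$. With first $\Omega$ and then $m$ large, (\ref{kappa}) and (\ref{Rdot}) give
\begin{equation}
\kappa_{t+1}\ge\kappa_t+1 .
\label{cone}
\end{equation}

Take $\sigma'\in\mathcal B$ with $\sigma'>\sigma_*-r'$. We claim that for all $t\ge T$, on the whole interval $[\sigma_*-r',\sigma']$, we have $\kappa_t\ge t-T$ and $z_{t+1}$ is nondecreasing in $\sigma$. This is true at $T$. If it is true up to $t$, then $z_{t+1}(\sigma)\le z_\infty(\sigma')<z_*+r$, and (\ref{cone}) gives it at $t+1$. The interval thus lies in $\mathcal B$. Integrating the bound on the lower derivative of $\ln a_t$ gives
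\[
a_t(\sigma)\le K e^{-(\sigma'-\sigma)(t-T)} .
\]
For $\sigma\le\sigma_*-r'$ we have $c\le z_\infty\le z_*$, $\Lambda(z_\infty)=1+O(\eta)$ and $\Lambda(z_*)\ge1+c$. Lemma 1 and compactness give $\Lambda'(z_\infty)\ge c$, so eventually $a_{t+1}/a_t\le1-c$. Hence $a_t$ decays exponentially for every $\sigma\in[\sigma_0,\sigma_c)$.

To deduce stability, write $A_{t+l-1}\cdots A_t\xi=\alpha_l\mu_{t+l}+\xi_l$ with $a(\xi_l)=0$. By (\ref{rank}), $\|\xi_{l+1}\|\le C\eta\|\xi_l\|$ and $|\alpha_{l+1}-\alpha_l|\le C\eta\|\xi_l\|/a_{t+l+1}$. Since $a_{t+l}\ge c^la_t$, it follows that
\[
\|A_{t+l-1}\cdots A_t\xi\|\le C\|\xi\|\,a_{t+l}/a_t .
\]
If $a_t=O(e^{-\kappa t})$, then $\liminf_ta_{t+l}/a_t\le e^{-\kappa l}$. A vertex has finitely many children, so the integrand in (\ref{A}) is eventually constant in $t$. Fatou's lemma gives $\langle A_\infty^l\xi\rangle\le Ce^{-\kappa l}\|\xi\|$ for positive $\xi$. \fin

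We now return to the finite network and exclude a delayed collapse.

\stat{Lemma 6} {\em If $\sigma$ is stable, then $n_N\to n(\sigma)$ in probability.}

\pf Constants may now depend on $m$ and $\sigma$. We construct a potential from the final state of the tree, and show that it controls the late rounds on the finite network.

For a tree vertex at $x$ with parameters $(i,j)$, let $L=U_\infty/x$. Let $k$ be its number of children and $D$ the number with $\tau=\infty$. The vertex survives if $\theta\ge L$. For every $p$ and $0<h\le\infty$,
\begin{equation}
\E\big[(1+k+\theta)^p;\,L\le\theta<L+h\big]\le C_px^j\min(h,1),\qquad
\PP(\theta\ge L,\ D=0)\ge cx^j .
\label{fin}
\end{equation}
Indeed, there are $k'$ younger children with probability
\[
p_j(k')=\binom{k'+j-1}{k'}x^j(1-x)^{k'}\le(1+k')^jx^j .
\]
By (\ref{seed}), $\E[L^{-p}\mid k']\le C_p(1+k')^{-p}$ for every $p$. The density of $\theta$ decays faster than any power, which gives the first bound. For the second, let $k'=0$ and let all older children fail in round 0, so that $L\le m+1$. Put
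\[
W_-(x)=\int_0^x\PP^{y,-}(\theta\ge L)\,dy,\qquad W_+(x)=\int_x^1\PP^{y,+}(\theta\ge L)\,dy .
\]
By (\ref{fin}), $W_-(x)$ is of order $x^{m+2}$.

A {\em packet} $(x,\eps,H)$ is a share $H/m$ sent from position $x$ to an older ($\eps=-$) or younger ($\eps=+$) neighbor. Its {\em ideal recipient} is a vertex of class $\eps$, placed uniformly on that side of $x$ and then conditioned to survive. The recipient fails if $\theta<L+H/m$. It then emits a packet of size $(mL+H)/D$ toward each of its $D$ surviving children. Let $\mathcal Kf$ be the expected sum of $f$ over the emitted packets.

Represent a positive family $\xi$ by the measure $W_\eps(x)\xi^{x,-\eps}(dH)\,dx$ on packets. The next generation of packets then represents $A_\infty\xi$. To see this, single out the child to which a new packet is sent. This produces the factor $W$, and leaves a vertex with two distinguished neighbors as in (\ref{A}), with the roles of parent and child exchanged. The exchange alters neither the law of the other children nor $\lambda$, which is $m-1$, $m$ or $m+1$ according as two, one or none of these neighbors is older.

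Consider the family representing the first generation of a single packet. By (\ref{fin}), its norm at position $y$ is at most $C\varphi(H)y^{j-1}/W_\eps(x)$, where $j$ is the parameter of class $\eps$. Stability shows that $V_0=\sum_{l\ge0}\mathcal K^l\varphi$ converges locally uniformly, with $V_0\le C\varphi$ for $\eps=+$ and $V_0\le C\varphi/x$ for $\eps=-$. Insert these bounds in $V_0=\varphi+\mathcal KV_0$. The factor $W_-(y)$ absorbs the singularity. Thus $V_0$ is continuous, and
\[
\varphi\le V_0\le C\varphi,\qquad \mathcal KV_0=V_0-\varphi .
\]

We next modify $V_0$ so that the merging of large packets has a bounded cost. By (\ref{fin}), we can choose $b>0$ such that $b$ times the failure probability of the ideal recipient is at most $\varphi/2$. For $h_0\ge1$ take $M=C_1h_0^2$, with $C_1$ such that $V_0\le M$ for $H\le2h_0$. Let $\beta=C_2h_0$ and
\[
V=\min(V_0,M)+\beta(H-h_0)_+ .
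\]
For large $C_2$ we have $V=\beta H-Y$ with $0\le Y\le\beta h_0$. For a packet and a recipient put
\[
\Delta=\max\Big\{\mathbf 1_{\rm fail}\Big(b+\sum_{\rm emitted}V\Big)-V({\rm packet}),\ -M-\beta h_0\Big\}.
\]
Load is never created and $L\le\theta$, so $|\Delta|\le C(1+\theta)$. We claim that for suitable $C_2$ and $h_0$
\begin{equation}
\E\Delta\le0\quad\text{for every packet and its ideal recipient}.
\label{drift}
\end{equation}
In the three ranges $H\le h_0/2$, $h_0/2<H\le2h_0$ and $H>2h_0$, the change in the total of $(H-h_0)_+$ is at most, respectively,
\[
\mathbf 1_{\rm fail}\,(m\theta-h_0/2)_+,\qquad m\theta,\qquad m\theta-h_0\mathbf 1_{D=0}.
\]
These bounds are at least $-h_0$, so substituting them gives a majorant of both entries of the maximum. By (\ref{fin}), $\E\Delta$ is at most, respectively,
\[
-H/2+C\beta H/h_0^2,\qquad -h_0^2/8+C\beta,\qquad b+CM+\beta(C-ch_0).
\]
Taking first $C_2$ and then $h_0$ large proves (\ref{drift}).

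Fix a small $\delta$, and define $x_0$ by $mW_-(x_0)=\delta^{2/3}$. In what follows, limits and $o(N)$ refer to $N\to\infty$ followed by $T\to\infty$. The {\em state} of $v\in I_T$ consists of its position, degree, threshold, load in round $T$, and numbers of links to older and younger nodes of $I_T$. It determines a value $\Delta_v$ for each packet. Call the younger end of a link its {\em owner}, and write $\Delta_{v\setminus e}$ when the link $e$ is left out of the state. Let $\mathcal E$ be the event on which the following hold.

(a) Every $A\subset I_{T-1}$ satisfies $\sum_{v\in A}k_v(1+\theta_v)\le\delta^{-0.01}|A|+\delta N$.

(b) The links $uv$ inside $I_{T-1}$ with both ends below $x_0$ satisfy $\sum(1+\theta_u+\theta_v)\le C\delta^{1.3}N$.

(c) The following approximations hold to within $\delta$, for all positions $x$ and all packets sent from $x$ in the relevant direction:
\[
\sum_{v\in I_T,\,x_v<x}\frac{k_v}{2mN}\approx W_-(x),\qquad
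\sum_{v\in I_T,\,x_v<x}\frac{k_v\Delta_v}{2mN}\approx\int_0^x\E^{y,-}[\Delta;\theta\ge L]\,dy,
\]
\[
\sum_e\frac{\Delta_{v\setminus e}}{2mNW_-(x_v)}\approx\int_{\max(x,x_0)}^1\E^{y,+}[\Delta;\theta\ge L]\,dy .
\]
The last sum is over links inside $I_T$ whose owner $v$ lies above $\max(x,x_0)$.

Local convergence gives $\PP(\mathcal E)\to1$, as follows. The weights $k_v(1+\theta_v)$ are uniformly integrable, because the mean degree tends to that of the root, $2m$. Then (a) follows by truncating them at $\delta^{-0.01}$ and using (\ref{fin}). The limit of the sum in (b), divided by $N$, is $O(x_0^{2m+3})=O(\delta^{1.3})$ for $m\ge18$. In (c), weighting the root by $k/2m$ turns it into a vertex of class $-$ with measure $dy$, since $(m+k')p_m(k')=(m/y)p_{m+1}(k')$. Singling out a surviving older child turns it into a vertex of class $+$ with measure $2mW_-(y)\,dy$.

For the uniformity in (c), regard $(x,H,Y)$ as a parameter in the compact set $[0,1]\times[0,\infty]\times[0,\beta h_0]$. For a given state, $\Delta$ is constant for large $H$. Each parameter value is a continuity point of the summand for almost every state, and the summands have an integrable majorant. They can therefore be enclosed between finitely many pairs of functions with arbitrarily close means, which gives uniform convergence.

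Let $F_t=I_{t-1}\setminus I_t$, and let $\mathcal L_t=I_{T-1}\setminus I_t$ be the set of late failures. Let $t_1$ be the first $t\ge T$ with $|\mathcal L_t|>\delta N$. Call a node {\em disturbed} in round $t$ if it is within distance two of $\mathcal L_t$ in the graph induced on $I_{T-1}$. For a link $e$, let $W_e$ be the total degree, not counting $e$, of the nodes of $I_t$ older than its owner $v$. On $\mathcal E$ and for $t<t_1$, three applications of (a), followed by (c), give
\begin{equation}
\begin{gathered}
\sum_{\mathcal L_t}k_u\le2\delta^{0.99}N,\qquad
\sum_{\rm disturbed}k_u(1+\theta_u)\le C\delta^{0.97}N,\\
W_e=2mNW_-(x_v)+O(\delta^{0.97}N).
\end{gathered}
\label{dist}
\end{equation}

Let $Z_t$ be the sum of $V$ over the packets of round $t$. Give a packet sent along $e$ to $v$ the {\em cost} $\Delta_{v\setminus e}$ if $v$ is undisturbed once $e$ is deleted, and $C(1+\theta_v)$ otherwise. In the first case $v$ has received no other packet since round $T$, and its other neighbors in $I_T$ survive round $t+1$. In the second case the form $V=\beta H-Y$ bounds the change of potential, however many packets arrive together. Hence
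\begin{equation}
Z_{t+1}-Z_t+b|F_{t+1}|\le\text{total cost of the packets of round $t$}.
\label{bal}
\end{equation}
We sum over $T\le t<t_1$. A link carries at most one packet in the whole avalanche. On $\mathcal E$, a link with $W_e<\delta^{2/3}N$ has both ends below $x_0$, so by (b) such links cost at most $C\delta^{1.3}N$ in all.

For the other links we resample the older end. The probability of a BA network with labeled links is proportional to $\prod_v(k_v-1)!$. Given the other links and the thresholds, the older end of $e$ is thus chosen among the nodes older than the owner in proportion to their degrees without $e$. Moving this end within $I_{t-1}$, when the owner is also in $I_{t-1}$, changes neither $I_0,\dots,I_t$ nor the loads at the start of round $t$. It therefore preserves $W_e$ and the event $t<t_1$.

Suppose first that the owner $u\in F_t$ is the sender. Averaging over the end in $I_t$ leaves the packet unchanged. It replaces the cost by $W_e^{-1}\sum_{v\in I_t,\,v<u}k_v\,{\rm cost}(v)$, with degrees taken without $e$. On $\mathcal E$ this is at most $C\delta^{0.97-2/3}\le C\delta^{0.3}$, by (c), (\ref{drift}) and (\ref{dist}). There are at most $m\delta N$ such packets.

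Suppose next that the owner $v\in I_t$ is the recipient. Move the older end from $u\in F_t$ to a node of $I_t$ older than $v$, chosen in proportion to degree. The expected total cost of these packets in round $t$ becomes the expectation of
\[
\sum_{u\in F_t}k_u\sum_e\frac{{\rm cost}(u,e)}{W_e}.
\]
Here $e$ runs over the links inside $I_t$ with $W_e\ge\delta^{2/3}N$ and owner younger than $u$, and ${\rm cost}(u,e)$ is the cost that results if $e$ is redirected to $u$. The size of that packet does not depend on $e$.

On $\mathcal E$, owners below $x_0$ contribute at most $C\delta^{1.3-2/3}$ to the inner sum. By (\ref{dist}), the rest differs by $O(\delta^{0.3})$ from the last sum in (c). By (\ref{drift}) and (\ref{fin}), that sum is at most $\delta+Cx_0^{m+1}\le C\delta^{0.3}$. Summing over $u$ and $t$ gives at most $C\delta^{1.29}N$.

Off $\mathcal E$, each of the three totals is at most $C\delta^{-2/3}\sum_vk_v(1+\theta_v)$. This has $L^2$ norm $O(N)$, so the complement of $\mathcal E$ contributes $o(N)$.

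We also have $\E Z_T=o(N)$ and $\E|F_T|=o(N)$, since both are bounded by a constant times the expected load of $F_T$. For fixed $T$ the loads are uniformly integrable, because a load above $r$ originates from nodes with more than $r$ nodes within distance $2T$. The expected load of $F_T$, divided by $N$, thus tends to at most $\E[L;\tau=T]$, evaluated at the root. This vanishes as $T\to\infty$, since $\E L<\infty$ by stability.

Taking expectations in (\ref{bal}) now yields $b\delta\,\PP(t_1<\infty)\le C\delta^{1.29}+o(1)$. As $\delta$ is arbitrarily small, the fraction of nodes that fail from round $T$ onward tends to zero in probability. Local convergence for the first $T$ rounds completes the proof. \fin

\noindent{\em Proof of the Theorem.} Loads above $\sigma_c$ satisfy (\ref{run}), so Lemma 3 gives (ii). Loads below $\sigma_c$ are stable by Lemmas 2 and 5, so $n_N\to n(\sigma)$ by Lemma 6. For $\sigma_0\le\sigma<\sigma_c$, equations (\ref{zx}) and (\ref{lln}) give $n(\sigma)=2J(z_\infty)+O(\eta)$. The function $J$ decreases in $z$ and $\sigma$, and $n_*=2J(z_*)$ at $\sigma_*$. Lemmas 1, 2 and 5 therefore give (iii) and the lower bound on $n(\sigma)$.

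It remains to connect the survivors. Let $\alpha=4m^{-1/2}$ and take two disjoint sets of at least $\alpha N$ nodes. Half of one set is older than half of the other. Each link owned by the latter half ends in the former with conditional probability at least $\alpha/4$. The sets are thus unlinked with probability at most $e^{-2N+O(1)}$. There are at most $3^N$ pairs, so with probability tending to one all such pairs are linked. In that case the largest component of any induced subgraph misses at most $3\alpha N$ of its nodes. Otherwise its components could be grouped into two unlinked sets of at least $\alpha N$ nodes each. This completes (i). \fin

Several ingredients are borrowed. Equation (\ref{mu}) is the recursion of Ref.~\cite{bs}, transferred to the tree of Refs.~\cite{bbcs,ghhr}. The step from a differential inequality to exponential decay is in the spirit of Menshikov's proof of sharpness in percolation \cite{men}, and potential functions and the resampling of links are standard tools. Branching processes have been applied to other redistribution rules in Refs.~\cite{lb,ivn}. Among rigorous results on related dynamics, Ref.~\cite{af} treats bootstrap percolation on preferential attachment graphs, and Ref.~\cite{dps} characterizes when the surviving cores of local deletion cascades are determined by the local limit. The new elements here are the monotonicity (\ref{cone}), obtained for a dynamics that is not monotone, the control of the whole avalanche on the finite network, and the critical equation (\ref{ell}).

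In summary, node-breaking avalanches destroy a sufficiently connected BA network at a single, size-independent load, where the giant component drops from a finite fraction to zero. Because a node receives load in proportion to its degree, the critical load stays a finite distance below the equal-load-sharing value however large $m$ is. We have not computed $m_0$, so the theorem makes no claim for any particular small $m$. It also leaves open the behavior exactly at $\sigma_c$ and the case of degree exponents other than 3.

\end{document}
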